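# Smooth densities from jump times without integration by parts: a correction and a short proof of the Bally–Clément theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Clément state that the solution of a one-dimensional Poisson-driven equation has a $C^q$ density for $t>16\theta(q+2)(q+1)^2$. We show that this is false as stated, even for an autonomous affine equation with $\theta=0$. We then prove a corrected theorem, with a waiting time linear in $q$, and show by examples that neither correction can be dropped. The proof uses no Malliavin calculus and no integration by parts. It expands a finite product and integrates $e^{i\gamma v}$ over an interval.

## 1. Setting and results

### 1.1 The original statement

Let $N$ be a Poisson measure on $\mathbb R_+\times E$ with intensity $ds\,\mu(da)$. Fix sets $E_n\uparrow E$ with $\mu(E_n)<\infty$ and $\mu(E_{n+1})\le\mu(E_n)+K$. We assume $\mu(E)=\infty$. This is used tacitly in [1], and without it the solution has an atom. Consider

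$$X_t=x+\int_0^t\!\!\int_E c(s,a,X_{s-})\,N(ds,da)+\int_0^t g(s,X_s)\,ds .$$

Write $J_{s,a}(y)=y+c(s,a,y)$ for the jump maps, and put

$$\alpha(s,a,y)=g(s,y)-g(s,J_{s,a}(y))+(g\,\partial_yc+\partial_sc)(s,a,y).$$

The hypotheses of [1] are the following.

**H1.** The functions $c$ and $g$ are smooth in $(s,y)$, with $|c|\le\bar c(a)(1+|y|)$ and $|g|\le\bar g(1+|y|)$. Their derivatives of order at least one are bounded by $\bar c(a)$ and $\bar g$ respectively. The function $\bar c$ is bounded and $\mu$-integrable.

**H2.** $|\partial_yc/(1+\partial_yc)|\le\bar c(a)$. As in [1], the same function $\bar c$ serves in H1 and H2.

**H3.** $|\alpha(s,a,y)|\ge\underline\alpha(a)>0$, the function $1/\underline\alpha$ is integrable on each $E_n$, and $\theta:=\liminf\theta_n<\infty$, where

$$\theta_n=\frac1{\mu(E_n)}\ln\int_{E_n}\frac{d\mu}{\underline\alpha}.$$

The main result of [1], its Theorem 2, asserts that under H1–H3 the variable $X_t$ has a $C^q$ density for $t>16\theta(q+2)(q+1)^2$. In particular, if $\theta=0$, it asserts a $C^\infty$ density for every $t>0$.

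### 1.2 Earlier work

Absolute continuity via jump times goes back to Carlen and Pardoux [2]. Nourdin and Simon [7] gave an elementary proof for additive noise using one jump, and Kulik [5] treated non-additive noise. Picard [8] and Ishikawa and Kunita [3] obtained smooth densities for singular intensities, under a power-law lower bound on the small jumps.

For additive noise, in any dimension, Kulik [4] proved smoothness under a logarithmic condition. His waiting time is linear in $q$, and he showed that linear growth is necessary in general. For non-additive noise under a logarithmic condition such as H3, the only argument I know is that of [1], and I know of no earlier correction to it.

### 1.3 What is new

**The statement of [1] cannot be proved at full strength, because it is false.** Put $\bar\theta=\limsup\theta_n$.

**Theorem A (counterexamples).** There are autonomous affine equations satisfying H1–H3 with the following properties, for every starting point $x$.

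1. In the first, $\theta_n\to0$ and $\int\bar c\,|\ln\bar c|^p\,d\mu<\infty$ for all $p>0$. Yet for no $t>0$ does $X_t$ have a locally bounded density.
2. In the second, for any prescribed integer $w\ge2$, we have $\bar\theta=\ln2$ and $\int\bar c^{\,\beta}d\mu<\infty$ for all $\beta>1-\frac1{2w}$. Yet $X_t$ has no locally bounded density for $t<w\bar\theta$.
3. In the third, the noise is additive and $\theta=0$. Yet for no $t>0$ does $X_t$ have a locally bounded density.

These examples reflect two faults in the argument of [1].

- The solution is treated as a smooth function of one jump time, on an interval that contains other jump times (Lemma 4 there). When two times cross, the jump maps are composed in the opposite order. This creates a discontinuity if they do not commute. Kulik [5, Example 4.2] had noted this kind of obstruction to differentiability. Part 1 shows that it destroys the conclusion as well.
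- The proof of Theorem 2 there uses the $\liminf$ as if it were a $\limsup$. Part 3, an instance of the phenomenon in [4, Theorem 1.4], shows that this matters too.

To state what is true, let $\kappa\ge0$ be a $\mu$-integrable function such that

$$|J_{s,a}(J_{s,a'}(y))-J_{s,a'}(J_{s,a}(y))|\le\kappa(a')(1+|y|)\qquad\text{for all }s,a,a',y. \tag{1}$$

Under H1 the left side is at most $2\bar c(a)\bar c(a')(1+|y|)$, by the mean value theorem. So $\kappa=2\|\bar c\|_\infty\bar c$ is always allowed. If the jump maps commute, $\kappa=0$ is allowed.

**Theorem B (corrected theorem).** Assume H1–H3 and $\bar\theta<\infty$. For $\xi\ge1$ put

$$\omega(\xi)=\xi^{-1/2}+\int_E\min(\kappa,1/\xi)\,d\mu .$$

For all $t>0$ and $0<\rho<t/\bar\theta$, with the convention $t/0=\infty$, there is a constant $C$ such that

$$|\mathbb E\,e^{i\xi X_t}|\le C\,\omega(\xi)^\rho\qquad(\xi\ge1). \tag{2}$$

If moreover $\int\kappa^\beta d\mu<\infty$ for some $\beta\in[\frac12,1)$, then $X_t$ has a $C^q$ density whenever

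$$t>\frac{\bar\theta\,(q+1)}{1-\beta}. \tag{3}$$

In that case, if $\bar\theta=0$, the density is $C^\infty$ for every $t>0$.

Three comments relate this to [1].

- H1 gives exactly the excluded endpoint $\beta=1$. By Theorem A(1), no logarithmic strengthening of H1 can replace the condition $\beta<1$.
- If $\beta\le31/32$, then (3) covers the whole range $t>16\bar\theta(q+2)(q+1)^2$, for every $q\ge0$. For commuting jumps it reads $t>2\bar\theta(q+1)$. Both examples in [1] have commuting jumps and convergent $\theta_n$, so their conclusions hold with this better bound.
- The factor $1/(1-\beta)$ has the right order. In Theorem A(2), continuity of the density fails for $t<w\bar\theta$, and Theorem B gives it for $t>2w\bar\theta$.

The assertion that a density exists needs no correction. This is in the line of [5, 7], and we include a short proof.

**Proposition C.** Under H1–H3, the law of $X_t$ is absolutely continuous for every $t>0$.

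The proof of Theorem B keeps from [1] the function $\alpha$, the truncation of small jumps, and the use of one jump time in each of several disjoint intervals (compare also the grids of [4, 5]). Lemma 1 below replaces the whole abstract calculus of [1], with its divergence operators, border terms and iterated weights. Only first derivatives in the jump times are needed.

## 2. Two lemmas

### 2.1 Almost linear phases

The first lemma uses the Mayer expansion from statistical mechanics.

**Lemma 1.** Let $V_1,\dots,V_L$ be independent real random variables, let $\gamma_j\in\mathbb R$, and let $0<\sigma\le1\le B$. For each nonempty $S\subset\{1,\dots,L\}$, let $R_S$ be a real function of $(V_j)_{j\in S}$. Suppose that $|\mathbb Ee^{i\gamma_jV_j}|\le B\sigma$ and $|R_S|\le B\sigma^{|S|}$. Then

$$\Big|\mathbb E\exp i\Big(\sum_j\gamma_jV_j+\sum_SR_S\Big)\Big|\le(2B)^{2^L+L}\sigma^L .$$

*Proof.* Write $e^{iR_S}=1+b_S$, so that $|b_S|\le B\sigma^{|S|}$. Expand $\prod_S(1+b_S)$ into at most $2^{2^L}$ terms. Consider one term, and let $U$ be the union of the sets $S$ occurring in it. The term depends only on $(V_j)_{j\in U}$ and has modulus at most $B^{2^L}\sigma^{|U|}$. By independence, each $j\notin U$ contributes a factor $\mathbb Ee^{i\gamma_jV_j}$. So the term contributes at most $B^{2^L+L}\sigma^L$. ∎

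### 2.2 Moving one jump

This subsection is deterministic. Fix $t$ and $x$. Consider a finite set of jumps $(s,a)\in(0,t]\times E$ with distinct times and $\sum\bar c(a)\le Z$.

From now on, $B$ denotes a quantity of the form $Ce^{CZ}$, where $C\ge1$ may change from line to line. Constants never depend on the set of jumps, nor later on $\xi$. For a smooth function $f$, write $f\preceq r$ if for every $k\ge0$

$$|f^{(k)}(y)|\le r\,C_ke^{C_kZ}(1+|y|)^{C_k}.$$

If $f\preceq1$ and $\phi\preceq r$ with $r\le1$, the chain rule gives

$$\phi\circ f\preceq r,\qquad f\circ(\mathrm{id}+\phi)-f=\phi\int_0^1f'\circ(\mathrm{id}+z\phi)\,dz\preceq r. \tag{4}$$

Let $\Phi_{s,u}$ be the flow of the equation over $(s,u]$. We have the usual bounds

$$\Phi_{s,u}-\mathrm{id}\preceq(u-s)+\sum_{(s,u]}\bar c,\qquad \Phi_{s,u}\preceq1,\qquad|\Phi_{s,u}'|\ge B^{-1}. \tag{5}$$

Indeed, Gronwall's lemma gives $1+|\Phi_{s,u}(y)|\le e^{\bar gt+Z}(1+|y|)$ and $|\Phi_{s,u}'|\le e^{\bar gt+Z}$. Each higher derivative solves the same linear equation as $\Phi'$, with a source that is polynomial in the lower derivatives. By induction it is bounded by $B$. Inserting these bounds in the integral equations gives the first two claims. For the third, $\Phi'$ equals $\exp(\int\partial_yg)\prod(1+\partial_yc)$ along the trajectory, and H2 gives $|1+\partial_yc|^{-1}\le1+\bar c$.

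Now take a window $(s,s+h]$ and insert one more jump, with mark $a$, at time $v$. The flow across the window becomes

$$\Psi_v=\Phi_{v,s+h}\circ J_{v,a}\circ\Phi_{s,v},\qquad s\le v\le s+h.$$

**Lemma 2.** Suppose that $h\le r\le1$ and $\sum\bar c\le r$, where sums run over the other jumps in the window. Then $\Psi_v-J_{s,a}\preceq r$, and

$$|\Psi_v(y)-\Psi_s(y)-(v-s)\alpha(s,a,y)|\le B(1+|y|)^C\Big(r^2+\sum\kappa\Big).$$

*Proof.* By (5) and H1, the three factors of $\Psi_v$ differ from $\mathrm{id}$, $J_{s,a}$ and $\mathrm{id}$ by functions $\preceq r$. The first claim follows from (4).

Put $y_v=\Phi_{s,v}(y)$. Away from the other jump times, $\partial_vy_v=g(v,y_v)$ and $\partial_v\Phi_{v,s+h}=-g(v,\cdot)\,\Phi'_{v,s+h}$. Hence

$$\partial_v\Psi_v(y)=\Phi'_{v,s+h}(J_{v,a}(y_v))\;\alpha(v,a,y_v). \tag{6}$$

By (5) and H1, this differs from $\alpha(s,a,y)$ by at most $B(1+|y|)^Cr$. When $v$ crosses another jump $(v,a')$, the maps $J_{v,a}$ and $J_{v,a'}$ change places. So (1) and (5) give

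$$|\Psi_v(y)-\Psi_{v-}(y)|\le B(1+|y|)^C\kappa(a'). \tag{7}$$

Integrating (6) and adding the discontinuities (7) proves the second claim. ∎

## 3. Proof of Theorem B

Choose $\theta'>\bar\theta$ and $\tau\in(0,\frac13)$ with

$$(1-\tau)(1-3\tau)\,t/\theta'>\rho,$$

and then an integer $L\ge\rho/\tau$. Constants may depend on these choices.

It suffices to treat large $\xi$. By dominated convergence, $\omega=\omega(\xi)\to0$. Put

$$\sigma=\omega^\tau,\qquad\varepsilon=\omega/\sigma^3,\qquad r=\sigma\xi^{-1/2},\qquad h=t\big/\lceil t\xi\omega/\sigma^2\rceil .$$

Since $\omega\ge\xi^{-1/2}$, for large $\xi$ we have

$$h\le\sigma r,\qquad\xi h\omega\le\sigma^2,\qquad\xi h\varepsilon\ge1/(2\sigma). \tag{8}$$

**Step 1: useful marks.** Let $n$ be the largest index with $\theta'\mu(E_n)\le\ln(1/\varepsilon)$. For large $\xi$ we have $\theta_n\le\theta'$, so $\int_{E_n}d\mu/\underline\alpha\le1/\varepsilon$. By Markov's inequality, $\mu(E_n\cap\{\underline\alpha<\varepsilon\})\le1$. Since also $\mu(E_{n+1})\le\mu(E_n)+K$, the set $A=E_n\cap\{\underline\alpha\ge\varepsilon\}$ has mass

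$$m=\frac{1-3\tau}{\theta'}\ln\frac1\omega+O(1).$$

In particular $m=O(\ln\xi)$, so $mh\to0$.

**Step 2: good windows.** Cut $(0,t]$ into $t/h$ windows of length $h$. Call a window *good* if it contains exactly one jump with mark in $A$, and its jumps with marks outside $A$ satisfy

$$\sum\bar c\le r,\qquad\sum\kappa\le\sigma/\xi .$$

By Markov's inequality and (8), the first bound fails with probability at most $Ch/r\le C\sigma$. If the second fails, then $\sum\min(\kappa,1/\xi)\ge\sigma/\xi$. This has probability at most $\xi h\omega/\sigma\le\sigma$.

The windows are therefore good independently, each with probability $mhe^{-mh}(1-O(\sigma))$. The number $G$ of good windows is binomial with mean $(1-o(1))tm$. Hence

$$\mathbb P(G<L)\le\tau^{-L}\,\mathbb E\tau^G\le\tau^{-L}e^{-(1-\tau)\mathbb EG}\le C\omega^\rho. \tag{9}$$

**Step 3: conditioning.** Condition on the jumps with marks outside $A$, and on the number of $A$-jumps in each window. This determines which windows are good. On $\{G\ge L\}$, let $(s_j,s_j+h]$, $1\le j\le L$, be the first $L$ good windows, and let $(V_j,a_j)$ be their $A$-jumps. Condition further on everything except $V_1,\dots,V_L$. These times are then independent and uniform on their windows.

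Let $Z$ be the sum of $\bar c$ over all jumps in $(0,t]$. It does not depend on the $V_j$. By H1,

$$\mathbb Ee^{CZ}=\exp\Big(t\int(e^{C\bar c}-1)\,d\mu\Big)<\infty\qquad\text{for all }C,$$

so every quantity $B$ is integrable.

Fix $n'\ge n$, and let $X'$ solve the equation with the jumps outside $E_{n'}$ removed. Finitely many jumps remain, and $X'_t=F(V_1,\dots,V_L)$, where

$$F(v)=\Phi_L\circ\Psi^L_{v_L}\circ\Phi_{L-1}\circ\dots\circ\Phi_1\circ\Psi^1_{v_1}\circ\Phi_0(x).$$

Here $\Psi^j$ is the flow across the $j$-th chosen window. The maps $\Phi_j$ are the flows across the complementary intervals, and do not depend on $v$.

**Step 4: the phase is almost linear.** Write $J_j=J_{s_j,a_j}$. For $z\in[0,r]^L$, define $f(v,z)$ by replacing each $\Psi^j_{v_j}$ in $F$ with

$$J_j+z_j\,\frac{\Psi^j_{v_j}-J_j}{r}.$$

The fraction is $\preceq1$ by Lemma 2. By the chain rule, all $z$-derivatives of $f$ of order at most $L+1$ are bounded by $B$. Also $f(v,r,\dots,r)=F(v)$, and $f$ does not depend on $v_j$ when $z_j=0$.

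Apply the fundamental theorem of calculus once in each $z_j$. This gives the standard anchored decomposition

$$F=\sum_{S\subset\{1,\dots,L\}}F_S,\qquad F_S=\int_{[0,r]^S}\Big(\prod_{j\in S}\partial_{z_j}\Big)f(v,z_S,0)\,dz_S ,$$

where the coordinates of $z$ outside $S$ are set to $0$. The term $F_S$ depends only on $(v_j)_{j\in S}$, so $F_\varnothing$ is constant. For $|S|\ge2$,

$$|\xi F_S|\le B\xi r^{|S|}\le B\sigma^{|S|}.$$

For $S=\{j\}$, Taylor's formula gives

$$F_{\{j\}}=r\,\partial_{z_j}f(v,0)+O(Br^2)=D_j\cdot(\Psi^j_{v_j}-J_j)(y_j)+O(Br^2).$$

Here $y_j$ is the argument of $J_j$ in the composition at $z=0$, and $D_j$ is the derivative at $J_j(y_j)$ of the composition of the maps that follow it. Neither depends on $v$. By (5) and H2, $|y_j|\le B$ and $B^{-1}\le|D_j|\le B$.

In a good window, $\xi(r^2+\sum\kappa)\le2\sigma$. So Lemma 2 gives

$$\xi F_{\{j\}}=\text{const}+\gamma_jv_j+O(B\sigma),\qquad\gamma_j=\xi D_j\,\alpha(s_j,a_j,y_j).$$

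Since $a_j\in A$, we have $|\gamma_j|\ge\xi\varepsilon/B$. By (8),

$$\Big|\frac1h\int_{s_j}^{s_j+h}e^{i\gamma_jv}\,dv\Big|\le\frac2{|\gamma_j|h}\le B\sigma .$$

**Step 5: conclusion.** By Step 4, Lemma 1 applies to $\xi F$ minus a constant. On $\{G\ge L\}$, the conditional expectation of $e^{i\xi X'_t}$ thus has modulus at most $B\sigma^L\le B\omega^\rho$. Taking expectations and using (9),

$$|\mathbb Ee^{i\xi X'_t}|\le C\omega^\rho,$$

uniformly in $n'$. By Gronwall's lemma, $|X_t-X'_t|$ is at most $B$ times the sum of $\bar c$ over the removed jumps. This tends to $0$ almost surely as $n'\to\infty$, which proves (2).

Finally, suppose $\int\kappa^\beta d\mu<\infty$ with $\beta\in[\frac12,1)$. Since $\min(\kappa,1/\xi)\le\kappa^\beta\xi^{\beta-1}$, we get $\omega(\xi)\le C\xi^{\beta-1}$. Under (3) we can choose $\rho<t/\bar\theta$ with $\rho(1-\beta)>q+1$. Then $|\xi|^q\,|\mathbb Ee^{i\xi X_t}|$ is integrable on $\mathbb R$, and Fourier inversion gives a $C^q$ density. ∎

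## 4. Proof of Theorem A

Let $\mu$ be counting measure on $E=\{1,2,\dots\}$, and let $E_n=\{1,\dots,n\}$. Take

$$g(y)=y,\qquad c(a,y)=u_ay+b_a,\qquad u_a\ge0,\quad0<b_a\le1.$$

If $\bar c(a)=u_a+b_a$ is summable, then H1 and H2 hold. Moreover $\alpha=-(u_ay+b_a)+u_ay=-b_a$. So we take $\underline\alpha(a)=b_a$, and

$$\theta_n=\frac1n\ln\sum_{a\le n}\frac1{b_a}\ \ge 0 .$$

The idea is that very small, very frequent translations act like an extra drift $\lambda$. Dilations centred at $-\lambda$ do not commute with the flow of $\dot y=y$, so they have $\alpha\ne0$. But they do commute with the flow of $\dot y=y+\lambda$, so their times produce almost no smoothing.

### 4.1 Construction for parts 1 and 2

Put $n_1=2$ and define recursively

$$n_{k+1}=n_k+n_k^3+d_k/\delta_k^2,$$

where

$$\begin{aligned}
&\text{for part 1:}&&d_k=2^{-\lceil\sqrt{n_k}\rceil},&&\delta_k=2^{-n_k^2};\\
&\text{for part 2:}&&d_k=2^{-n_k},&&\delta_k=2^{-wn_k}.
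\end{aligned}$$

Let $\lambda_k=\sum_{l\ge k}d_l$. In both cases $d_k/\delta_k^2$ is an integer, $d_{k+1}\le d_k/2$, and $n_{k+1}\ge\max(2n_k,1/\delta_k)$. Hence

$$d_k\le\lambda_k\le2d_k\le1,\qquad\sum_{l>k}1/n_l\le2\delta_k. \tag{10}$$

Give the marks $1$ and $2$ the coefficient $c=1$. The marks in $(n_k,n_{k+1}]$ form *stage $k$*:

- the first $n_k^3$ are *dilations*, with $c=n_k^{-4}(y+\lambda_k)$;
- the remaining $d_k/\delta_k^2$ are *translations*, with $c=\delta_k^2$.

Stage $k$ contributes at most $2/n_k+d_k$ to $\sum\bar c$. So H1 and H2 hold.

### 4.2 Concentration

Fix $t>0$ and $x$. Constants below do not depend on $k$. Let $\Omega_k$ be the event that no mark $a\le n_k$ occurs in $(0,t]$. It has probability $e^{-tn_k}$ and is independent of the other marks. We work conditionally on $\Omega_k$, and write $\mathbb E_k$ for the conditional expectation.

The sum of the translations up to time $s$ is $\lambda_ks+M_s$, where $M$ is a martingale with

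$$\langle M\rangle_s=s\sum_{l\ge k}d_l\delta_l^2\le s\delta_k^2 .$$

Let $Q_s$ count the dilations of stage $k$. It is a Poisson process of rate $n_k^3$. Let $W_s$ be the sum of the jumps of $X$ caused by dilations of later stages. Since $1+|X_s|\le(1+|x|)e^{t+Z}$, the bounds (10) give

$$\mathbb E_k\int_0^t|dW_s|\le\sum_{l>k}\frac1{n_l}\int_0^t\mathbb E_k(1+|X_s|)\,ds\le C\delta_k .$$

The process $Y=X+\lambda_k$ satisfies

$$dY_s=Y_s\,ds+n_k^{-4}Y_{s-}\,dQ_s+dM_s+dW_s .$$

Put $\Gamma_s=e^s(1+n_k^{-4})^{Q_s}\ge1$. As $Q$ has no jumps in common with $M$ or $W$, variation of constants gives

$$Y_t=\Gamma_t\,(x+\lambda_k+R),\qquad R=\int_0^t\Gamma_{s-}^{-1}\,(dM_s+dW_s).$$

By the Itô isometry and the bound on $W$, we have $\mathbb E_k|R|\le C\delta_k$.

By Markov's inequality, with conditional probability at least $\frac12$ we have both $Q_t\le4tn_k^3$ and $|R|\le4C\delta_k$. In that case $\Gamma_t\le e^{5t}$, and $X_t$ lies within $C'\delta_k$ of one of the deterministic points

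$$e^t(1+n_k^{-4})^j(x+\lambda_k)-\lambda_k,\qquad j\in\mathbb Z,\quad0\le j\le4tn_k^3 .$$

So there are sets $U_k$, all inside one bounded interval, with

$$\mathbb P(X_t\in U_k)\ge\tfrac12e^{-tn_k},\qquad\mathrm{Leb}(U_k)\le Cn_k^3\delta_k .$$

A locally bounded density would therefore force

$$e^{-tn_k}\le Cn_k^3\delta_k\qquad\text{for all }k. \tag{11}$$

### 4.3 The three examples

**Part 1.** Here $\delta_k=2^{-n_k^2}$, so (11) fails for every $t>0$.

It remains to check the hypotheses. A dilation mark $a$ of stage $k$ has $a>n_k$ and $b_a\ge n_k^{-4}d_k$, so $\ln(1/b_a)=O(\sqrt a)$. A translation mark has $a>n_k^3$, so $\ln(1/b_a)=2n_k^2\ln2=O(a^{2/3})$. Hence $\theta_n=O(n^{-1/3})\to0$.

Stage $k$ contributes $O\big(n_k^{-1}(\ln n_k)^p+2^{-\sqrt{n_k}}n_k^{2p}\big)$ to $\sum\bar c\,|\ln\bar c|^p$. This is summable in $k$.

**Part 2.** Here (11) fails for $t<w\ln2$.

Dilation marks satisfy $\ln(1/b_a)\le a\ln2+4\ln a$, and translation marks satisfy $\ln(1/b_a)=O(a^{1/3})$. Also $b_{n_k+1}\le2^{-n_k}$. Hence $\bar\theta=\ln2$.

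Stage $k$ contributes $O\big(n_k^{3-4\beta}+2^{-n_k+2w(1-\beta)n_k}\big)$ to $\sum\bar c^{\,\beta}$. This is summable when $\beta>1-\frac1{2w}$, since $1-\frac1{2w}\ge\frac34$.

**Part 3.** Keep the marks $1$ and $2$, and use translations only. Let stage $k$ consist of $1/\delta_k$ marks with $c=\delta_k^2$, where $\delta_k=2^{-n_k^2}$ and $n_{k+1}=n_k+1/\delta_k$. Then $\sum\bar c=2+\sum\delta_k<\infty$. For $n=n_{k+1}$ we have $\sum_{a\le n}1/b_a\le n^3$, so $\theta=0$.

Given $\Omega_k$,

$$\mathbb E_k|X_t-xe^t|\le te^t\sum_{l\ge k}\delta_l\le C\delta_k .$$

By Markov's inequality, a locally bounded density would force $e^{-tn_k}\le C\delta_k$ for all $k$. This fails for every $t>0$. ∎

## 5. Proof of Proposition C

Fix a realisation of $N$ and a mark $a$. Let $\psi_a(v)$ be the value of $X_t$ after an extra jump $(v,a)$ is inserted. Put $\Sigma(v)=\sum_{(0,v]}\bar c$, summing over the original jumps. We claim that if $v<v'$ and $\Sigma(v')-\Sigma(v)<1$, then

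$$|\psi_a(v')-\psi_a(v)|\ge B^{-1}\underline\alpha(a)(v'-v)-B\big(\Sigma(v')-\Sigma(v)\big). \tag{12}$$

For finitely many jumps, use (6) and (7) on the window $(0,t]$, with $\kappa=2\|\bar c\|_\infty\bar c$. These two formulas do not require the window to be small. The derivative (6) has modulus at least $B^{-1}\underline\alpha(a)$. It has constant sign on $[v,v']$, because $\alpha(\cdot,a,\cdot)$ never vanishes, all jump maps are monotone, and those with $\bar c<1$ are increasing. This gives (12). The general case follows by truncation, as in Step 5.

The increasing pure jump function $\Sigma$ has derivative zero almost everywhere. So for almost every $v$ there is an integer $k$ such that

$$|\psi_a(v')-\psi_a(v)|\ge|v'-v|/k\qquad\text{whenever }|v'-v|\le1/k.$$

Up to a null set, $(0,t]$ is therefore a countable union of sets on which $\psi_a$ has a Lipschitz inverse. Hence $\psi_a^{-1}(D)$ is null for every Lebesgue-null Borel set $D$.

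The Mecke formula [6, Theorem 4.1] says that $\mathbb E\int H(p,N)\,N(dp)=\mathbb E\int H(p,N+\delta_p)\,\nu(dp)$ for measurable $H\ge0$, where $\nu$ is the intensity of $N$. It gives

$$\mathbb E\big[1_D(X_t)\,N((0,t]\times E)\big]=\mathbb E\int_E\int_0^t1_D(\psi_a(v))\,dv\,\mu(da)=0 .$$

Since $N((0,t]\times E)=\infty$ almost surely, $\mathbb P(X_t\in D)=0$. ∎
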